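# Accuracy of detailed fluctuation relations in nonstationary thermal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the total, relaxational and housekeeping entropy production of a bound Brownian particle obey a detailed fluctuation relation when the bath temperature depends on position and time. We prove that the relative error of the relation has an expansion to all orders in the inverse friction coefficient $\gamma^{-1}$, and we evaluate its leading terms. For the total and relaxational production the error generally persists as $\gamma\to\infty$, and we give the necessary and sufficient condition for it to disappear. The housekeeping component, previously singled out as lacking such a relation, satisfies it with relative error $O(\gamma^{-1})$ for every protocol and time interval. For time symmetric cycles we obtain the coefficient of $\gamma^{-1}$ for all three quantities, and show that none of them vanishes in the model of Ford, Laker and Charlesworth. We also find the limiting distribution and the leading mean behaviour of the transient housekeeping component.

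## I. Introduction

A small system in contact with a heat bath sometimes consumes entropy instead of producing it. Stochastic thermodynamics puts odds on such events [1,2]. Its most readily tested statement is the detailed fluctuation relation

$$P(\Delta s)=e^{\Delta s}P(-\Delta s),\tag{1}$$

which involves a single distribution, obtained from a single experiment.

Entropy production can be divided into parts, and exact relations connect the distributions of these parts with those of suitably reversed or dual processes [3]. When velocities are included, one such division gives a relaxational component $\Delta s_1$, a housekeeping component $\Delta s_2$ and a transient housekeeping component $\Delta s_3$ [4]; an alternative is given in [5]. In a temperature gradient the velocity distribution is skewed, and Eq. (1) is then not guaranteed for any component, or for the sum $\Delta s_{\rm tot}$.

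Ford, Laker and Charlesworth [6] studied this situation for a bound particle in an oscillating temperature profile. They estimated the means to first order in $\gamma^{-1}$. From simulations and a comparison with the adjoint dynamics they concluded that $\Delta s_{\rm tot}$ and $\Delta s_1$ approximately obey Eq. (1) over time symmetric cycles, while $\Delta s_2$ does not. The accuracy of these relations was left undetermined, as was the first nonzero term in $\langle\Delta s_3\rangle$.

Other work has mostly concerned the leading order. The anomalous production due to a temperature gradient was analysed in [7,8]. Birrell proved convergence of the mean [9], and Ge, Jia and Jin established weak limits and integral fluctuation relations [10]. Means for a time dependent temperature are treated in [11]. Ding, Wu and Xing derived an overdamped relation for the excess production, which persisted in their simulations with inertia [12].

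Leading order results cannot settle the questions raised in [6]. Over a fixed interval $\Delta s$ is of size $\gamma^{-1/2}$, so Eq. (1) concerns the first correction to a symmetric limit law. Where the relation holds at that level, its error lies in the third correction. Formal expansions of this general type exist for slowly driven work distributions [13]. Here we must also control the logarithms of densities that are not known explicitly. To our knowledge, the errors have not previously been calculated or bounded.

In Section II we define the system. In Section III we expand its densities, with error bounds proved in Appendix A, and deduce the behaviour of $\Delta s_3$. Section IV states our main results and applies them to the model of [6]. They are proved in Appendices B and C. Section V contains our conclusions.

## II. Entropy production in an evolving temperature field

With the mass and Boltzmann's constant set to unity, the dynamics are

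$$dx=v\,dt,\qquad dv=[-\gamma v+F(x)]\,dt+\sqrt{2\gamma T(x,t)}\,dW.\tag{2}$$

We write $\varepsilon=\gamma^{-1}$ and $\ell=(1+x^2)^{1/2}$, and use $c,C$ for positive constants independent of $\gamma$. We assume that $F$ and $T$ are smooth, with

$$T\ge c,\quad xF+T\le C-cx^2,\quad |\partial_x^jF|\le C_j\ell^{1-j},\quad |\partial_t^i\partial_x^jT|\le C_{ij}T\ell^{-j}.\tag{3}$$

These conditions admit the unbounded temperature profile and heavy tailed densities of [6].

Up to some time $t_*\le0$ the temperature is periodic in time, possibly constant, and the system is in the corresponding periodic state. Afterwards the protocol is arbitrary. Entropy production is recorded for $0\le t\le\tau$, and $F$, $T$ and $\tau$ are held fixed as $\gamma\to\infty$.

Let $p$ be the density of $(x,v)$, and let $p_{\rm st}$ be the stationary density for the profile frozen at time $t$. A check denotes velocity inversion. Let $d'$ be the Stratonovich differential with the explicit time dependence omitted. The definitions of [4] are

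$$\begin{aligned}d\Delta s_{\rm tot}&=-d\ln p-T^{-1}v\circ(dv-F\,dt),\\ d\Delta s_1&=-d\ln p+d'\ln p_{\rm st},\qquad d\Delta s_3=-d'\ln(p_{\rm st}/\check p_{\rm st}),\end{aligned}\tag{4}$$

and $\Delta s_2=\Delta s_{\rm tot}-\Delta s_1-\Delta s_3$.

We now change from $v$ to $u=v/\sqrt T$ and define

$$D=\sqrt T\,\partial_x,\qquad g=\partial_x\sqrt T,\qquad \theta=\frac{\partial_tT}{2T},\qquad h=\frac F{\sqrt T}-g.\tag{5}$$

The average over a standard Gaussian $u$ is written $\langle\cdot\rangle_u$. The Hermite polynomials $H_1=u$, $H_2=u^2-1$, $H_3=u^3-3u,\dots$ satisfy $\langle H_n^2\rangle_u=n!$. The generator of the motion, including the time derivative, is $\gamma A+\mathcal T$, where

$$A=\partial_u^2-u\partial_u,\qquad \mathcal T=\partial_t+uD+(h-\theta H_1-gH_2)\partial_u,\tag{6}$$

and $AH_n=-nH_n$.

Put $p=Me^w$ and $p_{\rm st}=Me^{w^s}$, with $M=(2\pi T)^{-1/2}e^{-u^2/2}$. The Kramers equation becomes

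$$\mathcal Tw=\gamma[Aw+(\partial_uw)^2]+\Omega,\qquad \Omega=-\mathcal T\ln M=(h-g)H_1-\theta H_2-gH_3.\tag{7}$$

The function $w^s$ obeys the same equation with $\partial_t$ and $\theta$ deleted. Since $d\ln M=-\Omega\,dt-T^{-1}v\circ(dv-F\,dt)$, we have

$$\Delta s_{\rm tot}=-[w]_0^\tau+\int_0^\tau\Omega\,dt.\tag{8}$$

In terms of

$$z_{\rm tot}=\gamma\partial_uw,\qquad z_1=\gamma\partial_u(w-w^s),\qquad z_2=\gamma\partial_u\check w^s,\tag{9}$$

Itô's formula and Eq. (7) give

$$\begin{aligned}d\Delta s_i&=-[2(\partial_u-u)z_i+\varepsilon z_i(2z_{\rm tot}-z_i)]\,dt-\sqrt{2\varepsilon}\,z_i\,dW\quad(i={\rm tot},1),\\ d\Delta s_2&=\varepsilon z_2^2\,dt-\sqrt{2\varepsilon}\,z_2\,dW.\end{aligned}\tag{10}$$

For $i=1$ we have subtracted $d(\Delta s_2+\Delta s_3)$, which is the expression for the total with $w^s$ in place of $w$. For $i=2$ we have used the equation for $w^s$ with $u$ reversed.

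## III. Densities and mean behaviour at large friction

Let $\bar T(x)$ be the average of $T$ over a period before $t_*$. We define the normalised density $\rho$ and the scaled mean velocity $a$ by

$$\rho\propto\frac1{\bar T}\exp\int_0^x\frac F{\bar T}\,dx',\qquad a=h-g-D\ln\rho=\frac{F\rho-\partial_x(T\rho)}{\rho\sqrt T}.\tag{11}$$

Inserting $w=\ln\rho+\varepsilon w_1+\varepsilon^2w_2+\cdots$ into Eq. (7), in the manner of standard kinetic theory [14], we find

$$w_1=c_1(x,t)+aH_1-\tfrac12\theta H_2-\tfrac13gH_3,\qquad Aw_2=[\partial_t+uD+(h-a)\partial_u]w_1.\tag{12}$$

In the frozen problem the counterparts of $a$ and $\theta$ vanish. So does $c_1$, by normalisation and the absence of a particle current at order $\varepsilon^2$. Hence

$$w_1^s=-\tfrac13gH_3,\qquad \partial_uw_2^s=\tfrac13(Dg)H_3+(Dg+gh)H_1.\tag{13}$$

Appendix A constructs both series to all orders and proves the following *replacement property*. For any $N$, a sufficiently long truncation reproduces $p$ to within $O(\varepsilon^N)$ in $L^1$. Outside an event of probability $O(\varepsilon^N)$, the trajectory stays in a region where the coefficients of the series are $O(\ln^C\gamma)$, and use of the truncated series changes each $\Delta s_i$ by $O(\varepsilon^N)$.

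Writing $z_i=z_i^{(0)}+\varepsilon z_i^{(1)}+\cdots$ and $\sigma_i=\langle(z_i^{(0)})^2\rangle_u$, we have

$$\begin{gathered}z^{(0)}_{\rm tot}=a-\theta H_1-gH_2,\qquad z_1^{(0)}=a-\theta H_1,\qquad z_2^{(0)}=gH_2,\\ \sigma_1=a^2+\theta^2,\qquad\sigma_2=2g^2,\qquad\sigma_{\rm tot}=\sigma_1+\sigma_2.\end{gathered}\tag{14}$$

The $\varepsilon\sigma_i$ are the familiar local rates of production. The term $2g^2$ is the gradient contribution [7], and $\theta^2$ is the temporal one [6,11]. The overdamped contribution $a^2$ is of the same order in $\gamma$. It is absent from [6], where the mean velocity was set to zero.

The replacement property also determines $\Delta s_3$. For the truncated series, Eq. (4) reads

$$\Delta s_3=-[o^s]_0^\tau+\int_0^\tau(\partial_t-\theta u\partial_u)o^s\,dt,\qquad o^s=w^s-\check w^s=-\tfrac23\varepsilon gH_3+O(\varepsilon^3).\tag{15}$$

The integrand is odd in $u$, so it has the form $\varepsilon AQ$ for a polynomial $Q$. Itô's formula for $Q$ shows that the integral is $o(\varepsilon)$ in probability. Furthermore, $x(\tau)-x(0)\to0$ because $d(x+\varepsilon v)=\varepsilon F\,dt+\sqrt{2\varepsilon T}\,dW$, and $u(\tau)=\sqrt{2\gamma}\int_0^\tau e^{-\gamma(\tau-t)}dW+o(1)$. Therefore, in distribution,

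$$\gamma\Delta s_3\to\tfrac23\,[g(x,\tau)H_3(U')-g(x,0)H_3(U)],\tag{16}$$

where $x$ has density $\rho$, $U$ and $U'$ are standard Gaussians, and the three are independent.

Let $\langle\Delta s_3\rangle_*$ be the mean with the event $|\Delta s_3|>1$ discarded. The probability of that event is smaller than every power of $\varepsilon$. We average Eq. (15) using $u\partial_uH_3=3H_3+6H_1$, $\langle H_1w_1\rangle_u=a$ and $\langle H_3w_1\rangle_u=-2g$, and obtain

$$\langle\Delta s_3\rangle_*=\frac1{\gamma^2}\int dx\,\rho\left\{4\int_0^\tau\theta g(a-g)\,dt-\tfrac23[g^2]_0^\tau\right\}+O(\gamma^{-3}).\tag{17}$$

This supplies the order left open in [6]. For a given $\rho$, the coefficient depends on the sequence of temperature profiles but not on the speed at which it is traversed.

## IV. Departures from the detailed fluctuation relation

For $i={\rm tot},1,2$ we define

$$\Sigma_i^-(x,t)=\int_0^t\sigma_i\,dt',\qquad\Sigma_i^+(x,t)=\int_t^\tau\sigma_i\,dt',\qquad\Sigma_i(x)=\Sigma_i^-+\Sigma_i^+,$$

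where all time integrals are taken at fixed $x$. The zeroth order of Appendix B shows that $Y_i=\gamma^{1/2}\Delta s_i$ converges in distribution to $\sqrt{2\Sigma_i(x)}\,U$.

Eq. (1) says that $e^{-\Delta s/2}P(\Delta s)$ is even. It is therefore equivalent to the vanishing of

$$\mathcal E_i[\psi]=\gamma^{1/2}\big\langle e^{-\Delta s_i/2}\,\psi(\gamma^{1/2}\Delta s_i)\big\rangle\tag{18}$$

for every odd, smooth $\psi$ of compact support. The prefactor makes $\mathcal E_i$ a *relative* error: if $\ln[P(\Delta s)/P(-\Delta s)]$ had slope $1+\eta$, then $\mathcal E_i$ would be $\frac12\eta\langle Y_i\psi(Y_i)\rangle$ to leading order.

We prove that $\mathcal E_i[\psi]$ has an asymptotic expansion to all orders in integer powers of $\gamma^{-1}$. Its leading terms involve the derivatives $\psi^{(n)}$ through

$$\mathcal I_i^{(n)}[Q]=2\int dx\,\rho(x)Q(x)\big\langle\psi^{(n)}\big(\sqrt{2\Sigma_i(x)}\,u\big)\big\rangle_u.\tag{19}$$

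By Fourier transformation, $\mathcal I_i^{(3)}[Q]$ vanishes for all odd $\psi$ if and only if

$$\int dx\,\rho\,Q\,e^{-\xi^2\Sigma_i}=0\quad\text{for all real }\xi.\tag{20}$$

**Total and relaxational production.** For any protocol and interval, and for $i={\rm tot},1$,

$$\mathcal E_i=-\mathcal I_i^{(3)}[K_i]+O(\gamma^{-1}),\qquad K_i=\int_0^\tau(k_i+aD\Sigma_i^-)\,dt,\tag{21}$$

where

$$k_{\rm tot}=\theta(\theta^2+2a^2-6ag+8g^2),\qquad k_1=\theta(\theta^2+2a^2).\tag{22}$$

The relation thus becomes exact at large friction if and only if $K_i$ satisfies Eq. (20).

**Housekeeping production.** For any protocol and interval,

$$\mathcal E_2=\gamma^{-1}\big(-\mathcal I_2^{(3)}[L_2]+\mathcal I_2^{(5)}[N_2]\big)+O(\gamma^{-2}),\tag{23}$$

where

$$L_2=\int_0^\tau(24ag^3-\theta gD\Sigma_2^+)\,dt,\qquad N_2=24\int_0^\tau g^3D(\Sigma_2^--\Sigma_2^+)\,dt.\tag{24}$$

No symmetry of the protocol is needed, and the initial and final densities may differ.

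**Symmetric cycles.** Suppose that the driving is periodic throughout, that $\tau$ is a multiple of the period, and that $T(x,\tau-t)=T(x,t)$. Reflection in time reverses $k_i$ and exchanges $\Sigma_i^\pm$, while $\int_0^\tau\sqrt T\,a\,dt=0$ by Eq. (11). Hence $K_{\rm tot}=K_1=N_2=0$. For all three quantities we then have

$$\mathcal E_i=-\gamma^{-1}\mathcal I_i^{(3)}[L_i]+O(\gamma^{-2}).\tag{25}$$

With $\Gamma=\int_0^t\theta ag\,dt'$, the remaining coefficients are

$$\begin{aligned}L_{\rm tot}&=-(aD\Sigma_{\rm tot})_{t=0},\\ L_1&=-(aD\Sigma_1)_{t=0}+\int_0^\tau\big(2a^3g+7ag\theta^2+2a\theta\,\partial_tg+\theta gD\Sigma_1^-+2aD\Gamma\big)\,dt.\end{aligned}\tag{26}$$

In particular, the error for $\Delta s_{\rm tot}$ improves to $O(\gamma^{-2})$ if the symmetric cycle starts from the mean profile, since then $a=0$ at $t=0$. This includes stationary thermal transport.

We now show that these orders are attained in the model of [6]. With the central temperature set to unity, it is

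$$F=-\kappa x,\qquad T=1+\tfrac12\kappa_T(t)x^2,\qquad\kappa_T=\kappa_T^0+B\sin(\omega t+\alpha),\tag{27}$$

where $B>0$ and $\alpha$ is the phase at the start of the interval. Eq. (3) holds when $0<\kappa_T<2\kappa$, which covers the parameters used there. We take the periodic state and a whole number of cycles. Then

$$g=\frac{\kappa_Tx}{2\sqrt T},\qquad\theta=\frac{\dot\kappa_Tx^2}{4T},\qquad\sqrt T\,a=-(\kappa_T-\kappa_T^0)\frac{\partial_x(x^2\rho)}{2\rho}.$$

Each $\Sigma_i$ is at least $c\min(x^2,1)$, and equals $\beta_ix^2+O(x^4)$ near the origin, with $\beta_i>0$. By Laplace's method, Eq. (20) fails at large $\xi$ whenever the Taylor series of $Q$ begins with a nonzero even power of $x$.

Let $X=(B/\omega)\cos(\omega t+\alpha)\,\partial_x(x^2\rho)/2\rho$, so that $\partial_tX=\sqrt T\,a$. Both $k_i$ and $X\partial_x\sigma_i$ are odd about an extremum of $\kappa_T$, and integrate to zero over a cycle. Integration by parts in Eq. (21) gives

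$$K_i=X(x,0)\,\partial_x\Sigma_i=\frac{2B\beta_i\cos\alpha}{\omega}\,x^2+O(x^4).\tag{28}$$

The relations for $\Delta s_{\rm tot}$ and $\Delta s_1$ therefore hold in the limit exactly when $\cos\alpha=0$.

The interval tested in [6] starts at a minimum of $\kappa_T$, so $\alpha=-\pi/2$. For this choice

$$\begin{aligned}L_i&=-2B\beta_ix^2+O(x^4)\qquad(i={\rm tot},1),\\ L_2&=-x^4\int_0^\tau\Big\{3(\kappa_T-\kappa_T^0)\kappa_T^3+\tfrac1{16}\kappa_T^2\,[\kappa_T^2-\kappa_T(0)^2]\Big\}dt+O(x^6).\end{aligned}\tag{29}$$

Both terms in braces have positive integrals, so none of the three coefficients in Eq. (25) vanishes for all $\psi$. The relative errors in this model are as follows.

| Start of the cycles | $\Delta s_{\rm tot}$ | $\Delta s_1$ | $\Delta s_2$ |
|---|---|---|---|
| $\cos\alpha\ne0$ | order $1$ | order $1$ | at most order $\gamma^{-1}$ |
| minimum of $\kappa_T$ | order $\gamma^{-1}$ | order $\gamma^{-1}$ | order $\gamma^{-1}$ |

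The simulations of [6] do not directly test the last column. The stationary density stated there keeps the spatial factor belonging to the mean profile. This moves the overdamped contribution from $\Delta s_1$ to $\Delta s_2$, and changes both at leading order.

## V. Conclusions

We have replaced the approximate fluctuation relations for nonstationary thermal transport by asymptotic formulae with proved remainders. The outcome reverses the ranking of the components suggested in [6]. The total and relaxational production obey Eq. (1) at large friction only under an explicit condition on the protocol, whereas the housekeeping production always does. On the symmetric cycle studied in [6], all three relations have relative error of exact order $\gamma^{-1}$, so none is exact at large finite friction.

Our results concern one dimension and smoothly binned distributions on the scale of typical fluctuations. They do not describe the far tails, which is why Eq. (17) refers to a truncated mean. The constants in the remainders have not been evaluated, so we make no numerical claim for a particular value of $\gamma$.

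## Appendix A: Solution of the Kramers equation with error bounds

### 1. Construction of the series

Let $\Phi(x)=1+\int_0^xx'\,dx'/\bar T(x')$. Eq. (3) implies that $T\le C\ell^2$, and that for $t\le\tau$ the value $T(x,t)$ is comparable with $\bar T$ anywhere between $x/2$ and $x$. It also gives $x\partial_x\ln(\bar T\rho)\le-1-cx^2/\bar T$ at large $|x|$. Consequently

$$\ln\ell+\ell^2/T+|\ln\rho|\le C\Phi,\qquad\rho\le C\ell^{-3}e^{-c\Phi}.\tag{A1}$$

Call a function *tempered* if each derivative $\partial_t^i(\ell\partial_x)^j$ is bounded by a constant times a power of $\Phi$. The functions $g,\theta,h,\ln\rho$ and $(\sqrt T/\ell)^{\pm1}$ are tempered. The class is closed under products, $\partial_t$, $D$, time integration and $f\mapsto\int_0^xf\,dx'/\ell$. Its members are integrable against $\ell^2\rho$.

Setting $e^w=\rho\sum\varepsilon^nq_n$ with $q_0=1$ turns Eq. (7) into

$$Aq_{n+1}=(\mathcal T-\Omega+uD\ln\rho)q_n.$$

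This has a polynomial solution in $u$ provided that

$$\rho\,\partial_t\langle q_n\rangle_u+\partial_xj_n=0,\qquad j_n=\rho\sqrt T\langle uq_n\rangle_u.\tag{A2}$$

Eq. (A2) fixes $\langle q_n\rangle_u$ up to a function of $x$. The solution is periodic before $t_*$ if the period average $\bar j_n$ vanishes. For $n=1$ this is the definition of $\rho$. For $n\ge2$, adding $f(x)$ to $q_{n-1}$ changes $\bar j_n$ by $-\rho\bar T\partial_xf$, so a tempered $f$ achieves $\bar j_n=0$. Its constant is fixed by $\int dx\,\rho\langle q_{n-1}\rangle_u=0$.

All the $q_n$, and hence all the $w_n$, are therefore polynomials in $u$ with tempered coefficients. The function $p^{[N]}=\rho M\sum_{n\le N}\varepsilon^nq_n$ has unit mass. It solves the Kramers equation with a residual that is $O(\varepsilon^N)$ in $L^1$ with weight $V=1+x^2+v^2$. The frozen problems are special cases, with constants uniform in $t$.

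### 2. Error in the density

We use Harris' theorem, in the quantitative form given by the proof in [15]. Suppose that a Markov kernel $\mathsf P$ satisfies $\mathsf PV\le V/2+C_1$. Suppose also that its transition laws from any two points of $\{V\le8C_1\}$ are within $2(1-\alpha_0)$ of each other in $L^1$. Then $\mathsf P$ has a unique invariant law, and it contracts measures of zero mass by the factor $1-\alpha_0/6$ in the $L^1$ norm with weight $1+\alpha_0V/2C_1$. We verify the hypotheses for the periodic dynamics, with $\alpha_0\ge\gamma^{-C}$.

*Confinement.* Let $\mathcal G$ be the generator of Eq. (2), and put $\chi=x+\varepsilon v$. For a small fixed $\eta$ and large $\gamma$,

$$\gamma\mathcal G(\chi^2+\eta\varepsilon^2v^2)=2xF+2(1+\eta)(T+\varepsilon vF)-2\eta v^2\le C-cV.$$

Also $\mathcal Gv^2\le-\gamma v^2+C\gamma\ell^2$. Together these give $\langle V(t)\rangle\le Ce^{-c\varepsilon t}V(0)+C$. The first hypothesis thus holds over a whole number of periods of total duration $t_1$ proportional to $\gamma$, up to rounding.

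*Approach to the origin.* In the time $s=\varepsilon t$ we have $d\chi=F\,ds+\sqrt{2T}\,dW_s$. We employ a barrier of Krylov–Safonov type [16]. Start in $\{V\le8C_1\}$, and put

$$s_1=\varepsilon(t_1-1),\qquad r^2=\varepsilon+C_0(s_1-s),\qquad\zeta=1-\chi^2/r^2,$$

with $C_0$ so large that $\zeta\ge1/2$ initially. Stop when $\zeta=0$ or $|v|=\gamma^{1/2}$. Until then $x$ is bounded, and the drift of $r^{-k}\zeta^2$ is at least

$$r^{-k-2}\big(\tfrac12kC_0\zeta^2-C\zeta+8c\big).$$

This is nonnegative for a large fixed $k$. Since $r^{-k}\zeta^2\le\varepsilon^{-k/2}$, the probability of not stopping at $\zeta=0$ is at least $c\varepsilon^{k/2}$.

For bounded $x$ and small $c$ we have $\mathcal Ge^{cv^2}\le C\gamma$, so stopping at $|v|=\gamma^{1/2}$ has probability at most $C\gamma^2e^{-c\gamma}$. Hence, with probability at least $\gamma^{-C}$, we have $|x|\le2\varepsilon^{1/2}$ and $|v|\le\gamma^{1/2}$ at time $t_1-1$.

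*The last unit of time.* Let $y=\int_0^xdx'/\sqrt{T(x',t)}$. At fixed $x$ both $\partial_ty$ and $\partial_t^2y$ are $O(|y|)$, and $g$, $\theta$ and $Dh$ are bounded. The velocity $\dot y=u+\partial_ty$ therefore obeys

$$d\dot y=(-\gamma\dot y+f)\,dt+\sqrt{2\gamma}\,dW,\qquad|f|\le C(1+\gamma|y|+y^2+\dot y^2).$$

Compare this with the Gaussian process having $f=0$ and the same initial point. For that process $y=O(\varepsilon^{1/2})$ in every moment, and $\int\langle\dot y^4\rangle dt\le C\gamma$. By Girsanov's theorem, its relative entropy with respect to the true process is at most $(4\gamma)^{-1}\int\langle f^2\rangle dt\le C$.

The final Gaussian density of $(\gamma^{1/2}y,\dot y)$ is bounded below on the unit square. Markov's inequality for the logarithm of the density ratio then bounds the true density below on two thirds of that square. Any two such subsets overlap in one third of it, which gives $\alpha_0\ge\gamma^{-C}$.

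Over the time $t_1$ the dynamics change $p^{[N]}$ by $O(\gamma\varepsilon^N)$ in the weighted norm. The contraction yields $\|p-p^{[N]}\|_1=O(\gamma^{C-N})$, with the exponent $C$ independent of $N$. Applying this to a longer truncation gives

$$\|p-p^{[N]}\|_1=O(\varepsilon^{N+1}).\tag{A3}$$

The bound extends from $t_*$ to $\tau$ in the same way, because the evolution does not increase $L^1$ distances. It also holds for $p_{\rm st}$, uniformly in $t$.

### 3. Error in the derivatives

Let $\mathcal R_b=\{\Phi+u^2\le b\ln\gamma\}$. In this region tempered polynomials are $O(\ln^C\gamma)$, and the approximate densities exceed $\gamma^{-C}$. The exact densities are smooth by Hörmander's theorem [17], but we need a quantitative estimate.

Put $Y=\gamma y$ and $\mathcal K=\partial_u^2-u\partial_Y$. In Fourier variables $(k,\eta)$, the operator $e^{t\mathcal K}$ is a shear followed by multiplication by

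$$\exp\Big[-\int_0^t(\eta+ks)^2ds\Big]\le\exp[-c(t\eta^2+t^3k^2)].$$

For $t\le1$, the operators $e^{t\mathcal K}$ and $e^{t\mathcal K}\partial_u$ thus map the Sobolev space $H^s$ into $H^{s+1/4}$, with norms at most $Ct^{-3/8}$ and $Ct^{-7/8}$. Let $e$ be smooth with compact support, and let $\mathcal Ke=f_0+\partial_uf_1$. The identity $e=e^{\mathcal K}e-\int_0^1e^{t\mathcal K}\mathcal Ke\,dt$ gives

$$\|e\|_{s+1/4}\le C(\|e\|_s+\|f_0\|_s+\|f_1\|_s).\tag{A4}$$

The error $e=p_{\rm st}-p_{\rm st}^{[N]}$ satisfies $\mathcal Ke=b_0e+\partial_u(b_1e)$ plus the residual. On $\mathcal R_{b+1}$ the derivatives of $b_0$ and $b_1$ are bounded by powers of $\gamma$. Commutators with a cutoff have the same form.

We start from $L^1\subset H^{-2}$ and apply Eq. (A4) with 24 nested cutoffs, reaching $H^4\subset C^2$ on $\mathcal R_b$. The total loss is a power of $\gamma$ independent of $N$. It follows that $w^s$ and its first two phase space derivatives agree with the series on $\mathcal R_b$ to any prescribed power of $\varepsilon$.

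### 4. The replacement property

By Eqs. (A1) and (A3), the probability that $\Phi+u^2>b\ln\gamma-1$ at a given time is $O(\gamma^{-cb})$. Take a cutoff that falls from one to zero across the shell $b\ln\gamma-1\le\Phi+u^2\le b\ln\gamma$. The generator applied to it is $O(\gamma^2)$ and is supported in the shell. By Itô's formula, the probability of leaving $\mathcal R_b$ during $[0,\tau]$ is $O(\gamma^{2-cb})$.

In Eq. (8), $w$ is needed only at the two end points. The part of $\mathcal R_b$ where $|p/p^{[N']}-1|>\varepsilon^N$ has probability at most $(1+\gamma^N)\|p-p^{[N']}\|_1$, which is $O(\varepsilon^N)$ for large $N'$.

The components $\Delta s_2$ and $\Delta s_3$ involve only the derivatives of $w^s$ estimated above. Errors in their stochastic integrals are controlled by stopping at the exit from $\mathcal R_b$ and using Chebyshev's inequality. Finally, $\Delta s_1$ follows by subtraction.

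## Appendix B: Expansion of the generating function

Let $G(\lambda)=\langle e^{-\lambda\Delta s_i}\rangle$, and put

$$\delta=\varepsilon^{1/2},\qquad\mu=\delta(1-2\lambda),\qquad\nu=\varepsilon\lambda(1-\lambda),$$

so that $\mu^2=\varepsilon-4\nu$. We drop the index $i$ where possible.

For $i={\rm tot},1$, write the density weighted by $e^{-\lambda\Delta s_i}$ as $p\pi$. For $i=2$, let $\pi$ be the conditional average of the weight accumulated between $t$ and $\tau$. Eq. (10) and the Feynman–Kac formula give, respectively,

$$\begin{aligned}[\gamma A-\mathcal T+2(z_{\rm tot}-\lambda z)\partial_u-\nu z^2]\pi&=0,&\pi|_{t=0}&=1,\\ [\gamma A+\mathcal T+2\lambda z\partial_u-\nu z^2]\pi&=0,&\pi|_{t=\tau}&=1.\end{aligned}\tag{B1}$$

In each case $G=\int dx\,\langle e^w\pi\rangle_u$, evaluated at the other end of the interval.

Treating $\mu$ and $\nu$ as parameters, we write the operators as

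$$\delta^{-2}A+\delta^{-1}\mathcal B_0+\mathcal C_0+\delta\mathcal B_1+\delta^2\mathcal C_1+\cdots.$$

Here $\mathcal B_j=\mu z^{(j)}\partial_u$ for $i={\rm tot},1$, with the opposite sign for $i=2$, and

$$\mathcal C_0+\nu(z^{(0)})^2=\begin{cases}-\partial_t-uD+(a-h)\partial_u,&i={\rm tot},\\-\partial_t-uD+(a-h-gH_2)\partial_u,&i=1,\\ \partial_t+uD+(h-\theta u)\partial_u,&i=2.\end{cases}\tag{B2}$$

On functions independent of $u$ we have $\mathcal C_1=-2\nu z^{(0)}z^{(1)}$.

### 1. Construction and remainder

We use the usual two-scale ansatz [18], $\pi\sim\sum\delta^n(\pi_n+\Lambda_n)$. The layer terms $\Lambda_n$ depend on $s=\gamma t$, or on $s=\gamma(\tau-t)$ for $i=2$. The outer terms satisfy

$$A\pi_n+\mathcal B_0\pi_{n-1}+\mathcal C_0\pi_{n-2}+\mathcal B_1\pi_{n-3}+\mathcal C_1\pi_{n-4}+\cdots=0.\tag{B3}$$

Put $\phi_n=\langle\pi_n\rangle_u$. Eq. (B3) determines $\pi_n-\phi_n$, and its average is a linear differential equation in $t$ for $\phi_{n-2}$. In particular, $\pi_0=\phi_0=e^{-\nu\Sigma^-}$ (with $\Sigma^+$ for $i=2$) and $\pi_1=\phi_1$.

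In the layer we expand the coefficients in Taylor series about the end point. Then $(\partial_s-A)\Lambda_n$ is given by earlier terms. The centred part of $\Lambda_n$ starts from $\phi_n-\pi_n$. Its average is fixed by decay as $s\to\infty$, and this supplies the boundary value of $\phi_n$. Thus $\Lambda_0=\Lambda_1=0$, the functions $\phi_1$ and $\phi_2$ start from zero, and $\phi_3$ starts from $\int_0^\infty\langle\mathcal B_0\Lambda_2\rangle_u\,ds$.

By induction, $\pi_n/\phi_0$ is a tempered polynomial in $u,\mu,\nu$. Each $\Lambda_n$ is a finite sum of such polynomials multiplied by $s^je^{-ls}$ with $l\ge1$. The problem is unchanged by $(\delta,\mu)\to(-\delta,-\mu)$. In the resulting series $G\sim\sum\delta^nG_n$, the coefficient $G_n$ therefore has parity $(-1)^n$ in $\mu$.

To bound the remainder, we use truncated series for $w$ and $w^s$, and cut off the coefficients of the dynamics smoothly outside $\mathcal R_b$. By Appendix A, this changes the average of a bounded Lipschitz function of $Y_i$ by an arbitrarily high power of $\varepsilon$.

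Now take $\lambda=-i\xi/\delta$ with $\xi$ real. The weight has modulus one, so the weighted evolution is a contraction, in $L^1$ forwards and in the supremum norm backwards. Also ${\rm Re}\,\nu\ge0$, so $|\phi_0|\le1$. The series stopped at order $n$ solves Eq. (B1) on $\mathcal R_b$ with residual $O(\delta^{n-1}\ln^C\gamma)(1+|\xi|)^C$. Multiplying it by the cutoff of Appendix A.4 adds terms only in the shell, whose mass is $O(\gamma^{-cb})$. For large $b$, Duhamel's formula bounds the error in $G$ by $O(\delta^{n-2})(1+|\xi|)^C$.

We apply Fourier inversion to $e^{-\delta Y/2}\psi(Y)$, which is a Schwartz function uniformly in $\delta$. Write $\psi(Y)=\int\hat\psi(\xi)e^{i\xi Y}d\xi$. In the explicit terms we may shift the contour to ${\rm Re}\,\lambda=\frac12$, since $\hat\psi$ is entire and decays rapidly, and ${\rm Re}\,\nu\ge0$ in the strip. As $n$ is arbitrary, we obtain to all orders

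$$\mathcal E_i[\psi]\sim\sum_n\delta^{n-1}\int d\xi\,\hat\psi(\xi)\,G_n\big|_{\mu=2i\xi,\ \nu=\xi^2+\varepsilon/4}.\tag{B4}$$

For odd $\psi$ only odd $n$ contribute, so the expansion is in integer powers of $\varepsilon$. To leading order, a term $\mu\nu\int dx\,\rho Qe^{-\nu\Sigma}$ in $G_n$ contributes $-\mathcal I^{(3)}[Q]$ to the integral. The same term with a further factor $\nu$ contributes $\mathcal I^{(5)}[Q]$.

### 2. The first order

Write $z^{(0)}=\partial_uZ$ with $\langle Z\rangle_u=0$. Gaussian integration by parts gives

$$\langle z^{(0)}\partial_uf\rangle_u=-\langle ZAf\rangle_u.\tag{B5}$$

For $i={\rm tot},1$, the average of Eq. (B3) at $n=3$ is therefore

$$(\partial_t+\nu\sigma)\phi_1=\mu\langle Z\mathcal C_0\phi_0\rangle_u=\mu(\nu k-aD)\phi_0,\qquad k=-\langle Z(z^{(0)})^2\rangle_u.\tag{B6}$$

For the total, $Z=aH_1-\frac12\theta H_2-\frac13gH_3$. The coefficients of $H_1$, $H_2$ and $H_3$ in $(z^{(0)})^2$ are $4\theta g-2a\theta$, $\theta^2+4g^2-2ag$ and $2\theta g$. This gives $k_{\rm tot}$ in Eq. (22), and deleting $g$ gives $k_1$.

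The solution is $\phi_1=\mu\nu\phi_0K(t)$, where $K(t)$ is the integral in Eq. (21) stopped at $t$. Hence $G_1=\mu\nu\int dx\,\rho Ke^{-\nu\Sigma}$, which proves Eq. (21).

For $i=2$ we have $Z=\frac13gH_3$, and $\mathcal C_0$ acting on a function of $(x,t)$ produces no $H_3$ component. Thus $\phi_1=0$ and $G_1=0$ for every protocol.

## Appendix C: Leading errors in the fluctuation relations

### 1. Error for $\Delta s_2$

Write $\phi=\phi_0$, and let a prime denote $D$. The coefficient $z^{(1)}=\partial_uw_2^s$ is given in Eq. (13). Eq. (B3) yields

$$\begin{aligned}\pi_2-\phi_2&=\phi'H_1-\nu g^2\phi\,(\tfrac14H_4+2H_2),\\ \pi_3-\phi_3&=-\tfrac12\mu g\phi'H_2+\mu\nu g^3\phi\,(\tfrac15H_5+\tfrac{10}3H_3+14H_1).\end{aligned}$$

At $t=\tau$ we have $\phi'=0$. The layer $\Lambda_2$ is therefore even in $u$, and $\phi_3(\tau)=0$.

The average of Eq. (B3) at $n=5$ reads $(\partial_t-\nu\sigma)\phi_3=-(S_1+S_2+S_3)$, where

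$$\begin{aligned}S_1&=\langle\mathcal C_0(\pi_3-\phi_3)\rangle_u=\mu\nu(18g^3\phi'+42g^2g'\phi+14hg^3\phi)+\mu\theta g\phi',\\ S_2&=\langle\mathcal B_1\pi_2\rangle_u=\mu\nu(6g^2g'+4hg^3)\phi,\end{aligned}$$

and $S_3=\langle\mathcal B_0\pi_4\rangle_u$. By Eq. (B5), $S_3$ is $-2\mu g$ times the coefficient of $H_3$ in $\mathcal B_0\pi_3+\mathcal C_0\pi_2+\mathcal C_1\phi$. The three contributions to that coefficient are

$$\mu^2g^2\phi',\qquad-\nu(11g^2\phi'+6gg'\phi+hg^2\phi),\qquad-\nu(6gg'+2hg^2)\phi.$$

At this order we may put $\mu^2=-4\nu$, and then

$$S_1+S_2+S_3=24\mu\nu\,[2g^3\phi'+\phi\,(D+h)g^3]+\mu\theta g\phi'.\tag{C1}$$

Since $\phi'=-\nu\phi D\Sigma^+$, integration in time gives

$$G_3=\mu\nu\int dx\,\rho e^{-\nu\Sigma}\int_0^\tau\big[24(D+h)g^3-48\nu g^3D\Sigma^+-\theta gD\Sigma^+\big]dt.$$

Integration by parts in $x$ replaces $(D+h)g^3$ by $g^3(a+\nu D\Sigma)$. Hence $G_3=\mu\nu\int dx\,\rho e^{-\nu\Sigma}(L_2+\nu N_2)$, which proves Eq. (23).

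### 2. Error for $\Delta s_{\rm tot}$

For a symmetric cycle we use the symmetry behind the Evans–Searles relation [19]. By Eqs. (7) and (B1), the function $n_\lambda=e^{(1-\lambda)w}\pi$ satisfies

$$[\mathcal T-\gamma A-(1-\lambda)\Omega]\,n_\lambda=0.$$

The reflection $\Theta:(u,t)\mapsto(-u,\tau-t)$ reverses the signs of $\mathcal T$ and $\Omega$. The operator $A$ is symmetric, and $\partial_t\int dx\langle f\rangle_u=\int dx\langle(\mathcal T-\Omega)f\rangle_u$. It follows that $\int dx\langle n_\lambda\,\Theta n_{1-\lambda}\rangle_u$ is constant in time. Comparing its end values, and using the periodicity of $w$, we find that

$$G^*(\lambda)=\int dx\,\big\langle e^{(1-\lambda)w+\lambda\check w}\,\pi\big\rangle_u\Big|_{t=\tau}$$

is unchanged by $\lambda\to1-\lambda$.

This argument holds order by order for the series. At fixed $\xi$ we have $(1-\lambda)w+\lambda\Theta w=\ln\rho+O(\delta)$, so the exponential can be expanded, and Eq. (A1) justifies the integrations by parts. The odd orders of $G^*$ therefore vanish.

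Split $w$ at $t=\tau$ into its even and odd parts $w_e$ and $w_o$, where $w_o=\delta^2(aH_1-\frac13gH_3)+O(\delta^4)$. Then

$$G-G^*=\int dx\,\big\langle e^{w_e}\pi\,(e^{w_o}-e^{\mu w_o/\delta})\big\rangle_u.$$

Because $\phi_1(\tau)=0$, the coefficient of $\delta^3$ is

$$G_3=-\mu\int dx\,\rho\,\big\langle(aH_1-\tfrac13gH_3)\pi_2\big\rangle_u.\tag{C2}$$

At the end of a symmetric cycle $\theta=0$, so the odd part of $\pi_2$ is $-uD\phi_0=\nu\phi_0\,uD\Sigma$. Thus $G_3=-\mu\nu\int dx\,\rho e^{-\nu\Sigma}aD\Sigma$, which proves the expression for $L_{\rm tot}$.

### 3. Error for $\Delta s_1$

We compare the series for $\Delta s_1$ with that for the total production in an auxiliary problem, marked by a tilde and defined by

$$\tilde{\mathcal T}=\mathcal T+gH_2\partial_u,\qquad\tilde\Omega=\Omega+gH_3.$$

Only its formal series is needed. The construction of Appendix A.1 applies unchanged, and gives $\tilde w_1=w_1-w_1^s$. The function $c_1$ is the same in both problems, because the currents $j_1$ agree and the currents $j_2$ differ by $\rho\sqrt T\theta g$, which averages to zero over a symmetric cycle.

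It follows that $\tilde z^{(0)}=z_1^{(0)}$. The argument of Appendix C.2 also applies, and gives the term $-(aD\Sigma_1)_{t=0}$ in Eq. (26).

It remains to find the difference between the two problems. We have $\mathcal C_0-\tilde{\mathcal C}_0=-gH_2\partial_u$. Eq. (12) gives $A(w_2-w_2^s-\tilde w_2)=(\partial_t-a\partial_u)w_1^s$, so

$$r\equiv z_1^{(1)}-\tilde z^{(1)}=\tfrac13(\partial_tg)H_2-agH_1.$$

The two problems share $\phi_0$, $\phi_1$, the centred parts of $\pi_2$ and $\pi_3$, and the initial values of $\phi_2$ and $\phi_3$. Both $\pi_2$ and $\pi_3$ are quadratic in $u$, and

$$\partial_u\pi_2=\nu\phi_0\,(D\Sigma^-+2a\theta-\theta^2u).$$

Put $e_n=\phi_n-\tilde\phi_n$. Subtracting the two versions of Eq. (B3) at $n=4$ gives

$$-A(\pi_4-\tilde\pi_4)=\mathcal C_0e_2+J,\qquad J=-gH_2\partial_u\pi_2-2\nu\phi_0z^{(0)}r.$$

Since $\langle J\rangle_u=-2\nu\phi_0\theta ag$, we obtain $e_2=-2\nu\phi_0\Gamma$. At $n=5$, using Eq. (B5) and $\langle H_2\partial_u\pi_3\rangle_u=0$, we find

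$$(\partial_t+\nu\sigma)e_3=\mu(\nu k-aD)e_2-2\nu\theta ag\,\phi_1+\mu\langle ZJ\rangle_u+\mu\langle r\,\partial_u\pi_2\rangle_u.\tag{C3}$$

The first two terms on the right add up to $2\mu\nu\phi_0\{aD\Gamma-\nu\,\partial_t[\Gamma K(t)]\}$. With $Z=aH_1-\frac12\theta H_2$, the other two are given by

$$\begin{aligned}\langle ZJ\rangle_u&=\nu\phi_0\,(2a^3g+6ag\theta^2+2a\theta\,\partial_tg+\theta gD\Sigma^-),\\ \langle r\,\partial_u\pi_2\rangle_u&=\nu\phi_0\,ag\theta^2.\end{aligned}$$

We divide Eq. (C3) by $\phi_0$ and integrate over the cycle. The total derivative drops out because $K(0)=K(\tau)=0$. Hence $e_3(\tau)$ equals $\mu\nu e^{-\nu\Sigma_1}$ times the time integral in Eq. (26). This completes the proof of Eq. (25).
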